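\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Amenable approximate subgroups via types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{approximate subgroup; type-definable subgroup; definable amenability}
\subjclass[2020]{03C60; 11B30; 20A15; 20N99}

\begin{abstract}
Massicot and Wagner showed that if $A$ is a definably amenable approximate
subgroup of a (local) group, then $A^4$ contains a type-definable subgroup,
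normalized by $A$, all of whose definable supersets have positive measure. We
give a short proof which dispenses with their recursive constructions. The
subgroup is $X^2$, where $X$ consists of the quotients $a^{-1}b$ of elements of
$A$ having the same type over a fixed countable model.
\end{abstract}

\maketitle

\section*{Introduction}

Call a subset $A$ of a group $G$ a \emph{$K$-approximate subgroup} if
$1\in A=A^{-1}$ and $K$ left translates of $A$ suffice to cover $A^2$. For
pseudofinite $A$, Hrushovski \cite{H12} found a normal subgroup $H$ of $\gen A$
inside $A^4$ with $\gen A/H$ locally compact. This quotient is the starting point
for the description of finite approximate groups by Breuillard, Green and Tao
\cite{BGT12}. They obtain $H$ from a combinatorial theorem of Sanders \cite{S10}
(see also \cite{CS10}), which provides for every $m$ a set $S$ of size comparable
to that of $A$ with $S^m\subseteq A^4$.

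\subsection*{Definability}

Both constructions rely on a translation-invariant measure, and in general the
language must be enlarged to take account of it. Massicot and Wagner \cite{MW15}
proved that $H$ can be found type-definable in the original language, given any
left-invariant measure $\mu$ on the definable subsets of $\gen A$ with
$\mu(A)=1$. Without a measure, such a subgroup need not exist \cite{HKP22}.

Sanders' idea is to choose a large $B\subseteq A$ for which $\mu(BA)$ is almost
minimal. If $B\cap gB$ is again large, then $g$ almost fixes $BA$. The difficulty
is that largeness in the sense of $\mu$ is not a definable condition. The proof
in \cite{MW15} has three stages. First, the measure is imitated by a recursively
defined hierarchy of first-order conditions, and a pigeonhole argument selects a
level at which Sanders' idea applies. Next, the resulting theorem is applied to
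its own output infinitely often, to produce a subgroup. Finally, a second measure
is introduced to achieve normality.

The simplest treatments known to us are those of Hrushovski, Krupi\'nski and
Pillay \cite{HKP22} and of Rodr\'\i guez Fanlo \cite{RF25}. They remove most of
the numerical estimates and cover more general situations. They retain the
hierarchy, the proof of its definability, the selection of a level, and the
iteration.

\subsection*{Invariance}

We shall see that largeness need not be definable: it is enough that it depend
only on the type of the parameters. This can be arranged by calling a definable
set \emph{large} if it acquires positive measure when its parameters are replaced
by suitable others of the same type. With this notion, a single infimum and a
packing argument replace the hierarchy. They show that for a countable model $M$,
the set
\[X=\{a^{-1}b: a,b\in A\text{ have the same type over }M\}\]
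satisfies $X^3\subseteq D^2D^{-2}$ for every $M$-definable $D$ of positive measure
(Theorem~\ref{thm:cube}). One identity then shows both that $X^3\subseteq X^2$
and that $A$ conjugates $X$ into $X^2$. Thus $H=X^2$ is the required subgroup
(Theorem~\ref{thm:main}), and there is nothing to iterate. The uniform statements
of \cite{MW15} follow by compactness (Corollary~\ref{cor:uniform}), although our
argument, unlike theirs, yields no explicit constants.

Several ingredients are borrowed. The minimization is Sanders', in the form given
to it in \cite{MW15}, and the packing argument is that of Ruzsa's covering lemma.
Sets such as $X$, and the way they behave under conjugation, are familiar from
the theory of connected components \cite{GN08,G11}. The use of an invariant
notion of largeness, and of a fourfold product of a type of positive measure,
goes back to \cite{H12}. Such types also appear in \cite{KP19}, where the equality
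$G^{00}_M=G^{000}_M$ for definably amenable groups is deduced from \cite{MW15}.
Our contribution is the choice of largeness together with Lemma~\ref{lem:pack},
and the direct route from there to $X^2$. No result of these papers is used in
the proofs.

\medskip

Two conventions are taken over from \cite{MW15}. Unless stated otherwise, the
ambient structure is \emph{$\omega^+$-saturated}: countably many definable sets
have a common point whenever any finitely many of them do. Moreover, $G$ may be a
\emph{local group}, in which only products of at most $100$ factors are required
to exist and to be associative. We write the proofs for groups;
Remark~\ref{rem:local} explains why they apply to local groups as they stand.

\section{An invariant version of Sanders' argument}

\begin{definition}
A definable $K$-approximate subgroup $A$ is \emph{definably amenable} if the
definable subsets of $\gen A$ admit a finitely additive measure $\mu$, invariant
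under left translation, with $\mu(A)=1$. A set $Z\subseteq\gen A$ is
\emph{$L$-wide} if $L$ left translates of $Z$ cover $A$, and \emph{wide} if it is
$L$-wide for some $L<\omega$. It is \emph{symmetric} if $1\in Z=Z^{-1}$. A set is
\emph{type-definable} if it is an intersection of countably many definable sets.
\end{definition}

Fix such $A$ and $\mu$. A wide definable set has positive measure. By saturation
each definable subset of $\gen A$ lies in some $A^n$, so its measure is finite,
as $\mu(A^n)\le K^{n-1}$.

We work in the structure $(G,\cdot,A)$, in which countably many further definable
sets may be named if desired. It inherits saturation and the measure, and its
language is countable. Formulas and types refer to this language, and definable
sets may have arbitrary parameters. We write $\bar a\equiv_C\bar b$ if $\bar a$
and $\bar b$ have the same type over $C$, omitting $C$ when it is empty. The
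following is all that we need from saturation.

\begin{fact}\label{fact:sat}
\leavevmode
\begin{enumerate}
\item Let $C$ be countable, and let $\bar a\equiv_C\bar a'$ be finite tuples. For
every countable tuple $\bar b$ there is $\bar b'$ with
$(\bar a,\bar b)\equiv_C(\bar a',\bar b')$.
\item Let $Z$ be the intersection of a decreasing sequence $(Z_n)_{n<\omega}$ of
definable sets of tuples. Every definable $U\supseteq Z$ contains some $Z_n$, and
$f(Z)=\bigcap_nf(Z_n)$ for every definable map $f$. In particular, products of
sets commute with such intersections.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), choose $\bar b'$ one coordinate at a time; each has to satisfy a
countable consistent set of formulas. For (2), apply saturation to the sets
$Z_n\setminus U$, and to the sets $Z_n\cap f^{-1}(y)$.
\end{proof}

For a countable set $C\subseteq G$, and for a finite partition $\PP$ of $A$ into
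definable sets, put
\[X_C=\{a^{-1}b:a,b\in A,\ a\equiv_Cb\}\qquad\text{and}\qquad
S_\PP=\bigcup_{P\in\PP}P^{-1}P.\]
Both are symmetric subsets of $A^2$, and $X_C\subseteq S_\PP$ if the pieces of
$\PP$ are $C$-definable. The set $S_\PP$ is definable. It is also wide, because
$P\subseteq aS_\PP$ whenever $a\in P\in\PP$.

\begin{lemma}\label{lem:X}
Enumerate the $C$-definable subsets of $A$, and let $\PP_n$ be the partition of
$A$ generated by the first $n$ of them. Then $X_C$ is the intersection of the
decreasing sequence $(S_{\PP_n})_{n<\omega}$.
\end{lemma}

\begin{proof}
Suppose $g$ lies in every $S_{\PP_n}$. For each $n$ there is $a\in A$ such that
$a$ and $ag$ are in the same piece of $\PP_n$. By saturation one $a$ serves for
all $n$. Then $a\equiv_Cag$, so $g\in X_C$.
\end{proof}

\begin{definition}
A \emph{copy} of a definable set $B=\varphi(G,\bar c)\subseteq\gen A$ is a set
$\varphi(G,\bar c')$ with $\bar c'\equiv\bar c$. We call $B$ \emph{large} if some
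copy of $B$ has positive measure.
\end{definition}

The collection of copies does not depend on the formula chosen for $B$. Indeed,
if also $B=\psi(G,\bar d)$, take $\bar d'$ with
$(\bar c,\bar d)\equiv(\bar c',\bar d')$; then
$\varphi(G,\bar c')=\psi(G,\bar d')$. So being a copy is an equivalence relation,
and copies of large sets are large. Note also that copies of subsets of $A^n$ lie
in $A^n$, that sets of positive measure are large, and that large sets are
non-empty.

\begin{lemma}\label{lem:pack}
Let $B$ be large, and put $Y=\{g\in A^2:B\cap gB\text{ is large}\}$. Then
$X_C\subseteq Y^{-1}Y$ for some finite set $C$.
\end{lemma}

\begin{proof}
Write $B=\varphi(G,\bar c)$, and let $B'=\varphi(G,\bar c')$ be a copy of positive
measure, with $\bar c'\equiv\bar c$. We claim that $A\subseteq FY$ for some finite
$F\subseteq A$. Otherwise there are $a_0,a_1,\ldots$ in $A$ with
$a_i^{-1}a_j\notin Y$ for all $i<j$. Choose $b_0,b_1,\ldots$ with
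\[(\bar c,a_0,a_1,\ldots)\equiv(\bar c',b_0,b_1,\ldots).\]
For $i<j$, the set $B'\cap b_i^{-1}b_jB'$ has measure zero, since it is a copy of
$B\cap a_i^{-1}a_jB$, which is not large. Hence the infinitely many sets $b_iB'$
have the same positive measure and pairwise null intersections. They all lie in
$AB'$, which has finite measure, and this contradiction proves the claim.

Let $C$ consist of $F$ and the entries of $\bar c$. Given $a\equiv_Cb$ in $A$,
pick $f\in F$ with $f^{-1}a\in Y$. As $B\cap f^{-1}bB$ is a copy of
$B\cap f^{-1}aB$, we also have $f^{-1}b\in Y$. Therefore
$a^{-1}b=(f^{-1}a)^{-1}(f^{-1}b)\in Y^{-1}Y$.
\end{proof}

From now on $M$ is an arbitrary countable elementary substructure of $G$, and
$X=X_M$.

\begin{theorem}\label{thm:cube}
If $D\subseteq\gen A$ is $M$-definable and $\mu(D)>0$, then
$X^3\subseteq D^2D^{-2}$.
\end{theorem}

\begin{proof}
Put
\[\rho=\inf\{\mu(BD):B\subseteq D\text{ is large}\}.\]
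Since $D$ is large and large sets are non-empty, $0<\mu(D)\le\rho<\infty$. Choose
a large $B\subseteq D$ such that $W=BD$ has measure less than $\frac76\rho$, and
for $g\in\gen A$ let
\[\ell(g)=\mu(W\setminus gW)=\mu(W)-\mu(W\cap gW).\]
By left invariance $\ell(g^{-1})=\ell(g)$. Also $\ell(gh)\le\ell(g)+\ell(h)$,
because $W\setminus ghW$ is covered by $W\setminus gW$ and $g(W\setminus hW)$.

Take $Y$ and $C$ as in Lemma~\ref{lem:pack}. If $g\in Y$, then $W\cap gW$ contains
$(B\cap gB)D$, whose measure is at least $\rho$; thus $\ell(g)<\rho/6$. So every
$g\in X_C^3\subseteq(Y^{-1}Y)^3$ satisfies $\ell(g)<\rho\le\mu(W)$, which forces
$W\cap gW\neq\emptyset$. This gives
\[X_C^3\subseteq WW^{-1}\subseteq D^2D^{-2}.\]

By Lemma~\ref{lem:X} and Fact~\ref{fact:sat}(2), there is a finite partition $\PP$
of $A$ into definable sets with $S_\PP^3\subseteq D^2D^{-2}$. This is a
first-order condition over $M$ on the parameters of $\PP$, so these can be chosen
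in $M$. Then $X\subseteq S_\PP$, and the theorem follows.
\end{proof}

\section{The normal subgroup}

The next lemma will give closure under multiplication and normality at the same
time.

\begin{lemma}\label{lem:conj}
If $a,a'\in A$ and $a\equiv_Ma'$, then $a^{-1}Xa'\subseteq X^2$.
\end{lemma}

\begin{proof}
Let $b\equiv_Mb'$ be in $A$, and choose $a''$ with $(b,a)\equiv_M(b',a'')$. Since
$M$ is an elementary substructure, $A^2$ is covered by translates $eA$ with
$e\in M$. Pick $e\in M$ such that $u=e^{-1}ba$ lies in $A$, and put
$u'=e^{-1}b'a''$. Then $u\equiv_Mu'$ and $a''\equiv_Ma'$, and these four elements
lie in $A$. Hence
\[a^{-1}(b^{-1}b')a'=(u^{-1}u')\,({a''}^{-1}a')\in X^2.\qedhere\]
\end{proof}

\begin{theorem}[Massicot--Wagner]\label{thm:main}
There is a type-definable normal subgroup $H$ of $\gen A$ with $H\subseteq A^4$,
such that every definable set between $H$ and $\gen A$ is wide, and hence of
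positive measure. One can take $H=X^2$.
\end{theorem}

\begin{proof}
Let $(\PP_n)$ be the partitions of Lemma~\ref{lem:X} for $C=M$. By finite
additivity there are pieces $D_n\in\PP_n$ of positive measure with
$D_0\supseteq D_1\supseteq\cdots$. All elements of $p=\bigcap_nD_n$ have the same
type over $M$, and so do all elements of $p^{-1}$. Thus $pp^{-1}\subseteq X$, and
$pXp^{-1}\subseteq X^2$ by Lemma~\ref{lem:conj}. Now Theorem~\ref{thm:cube} and
Fact~\ref{fact:sat}(2) yield
\[X^3\subseteq\bigcap_{n<\omega}D_n^2D_n^{-2}=p\,(pp^{-1})\,p^{-1}
\subseteq pXp^{-1}\subseteq X^2.\]
As $X$ is symmetric, $H=X^2$ is a subgroup, and $H\subseteq A^4$ because
$X\subseteq A^2$. For $a\in A$, Lemma~\ref{lem:conj} gives
$a^{-1}Xa\subseteq H$, whence $a^{-1}Ha\subseteq H$. Since $A=A^{-1}$, it
normalizes $H$.

Finally, $H=\bigcap_nS_{\PP_n}^2$ is type-definable. A superset of $H$ which is
definable, even in the original ambient structure, contains some $S_{\PP_n}^2$ by
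saturation. It therefore contains the wide set $S_{\PP_n}$.
\end{proof}

This completes the proof. We add the uniform version, which contains both
finitary theorems of \cite{MW15}; their form of Sanders' theorem follows on taking
$R=A$. Write $Z^A=\{a^{-1}za:z\in Z,\ a\in A\}$.

\begin{corollary}\label{cor:uniform}
For all positive integers $K,N,m$ there is $L$ with the following property. Let
$A$ be a definably amenable $K$-approximate subgroup in a structure which need not
be saturated, and let $R\subseteq A^4$ be definable, symmetric and $N$-wide. Then
there is an $L$-wide approximate subgroup $S\subseteq A^2$, definable in
$(G,\cdot,A,R)$, such that $(S^m)^A\subseteq R^4$.
\end{corollary}

\begin{proof}
Any wide symmetric $S\subseteq A^2$ is an approximate subgroup, since finitely
many translates of $A$ cover $S^2$. So it is enough to find $S$ symmetric.

Suppose that for each $L$ there is a counterexample $(G_L,\cdot,A_L,R_L)$ with
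measure $\mu_L$, and let $(G,\cdot,A,R)$ be a non-principal ultraproduct of these.
It is $\omega^+$-saturated, $A$ is a $K$-approximate subgroup, and $R$ is
symmetric and $N$-wide. As $\mu_L(A_L^n)\le K^{n-1}$, the ultralimit $\mu$ of the
$\mu_L$ makes $A$ definably amenable. Since $\mu(R)>0$, Theorems~\ref{thm:main}
and~\ref{thm:cube} give
\[(X^m)^A\subseteq X^2\subseteq R^4.\]
By Lemma~\ref{lem:X} and Fact~\ref{fact:sat}(2), some $S=S_\PP$ satisfies
$(S^m)^A\subseteq R^4$. It is $L_0$-wide for some $L_0$. By \L o\'s's theorem
almost all factors contain such a set, including one with $L\ge L_0$, a
contradiction.
\end{proof}

\begin{remark}\label{rem:local}
We have applied Theorem~\ref{thm:cube} only to sets $D\subseteq A^4$. For these,
$W\subseteq A^8$, and $\ell$ is needed only on $(Y^{-1}Y)^3\subseteq A^{12}$, so
all sets measured lie in $A^{20}$. The element $e$ in Lemma~\ref{lem:conj} lies in
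$A^3$. Hence every computation stays within the products available in a local
group, and Theorem~\ref{thm:main} holds there, with normality meaning that
$a^{-1}Ha=H$ for all $a\in A$. The same goes for Corollary~\ref{cor:uniform}.
There $S^m$ is formed one factor at a time, and since $X^j\subseteq H$ for all
$j$, the set $S$ can be chosen so that the partial products remain in $A^4$.
\end{remark}

\end{document}
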